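\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\title{An Approximation Scheme for the Blotto Game\\ with Asymmetric Values and Arbitrary Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an approximation scheme for the continuous two-player Blotto game on $n$ battlefields that makes no assumption on the budgets or on the battlefield values, which may differ between the players. Earlier algorithms of arbitrary accuracy need either common values or a Lotto equilibrium whose marginals are jointly mixable. Our algorithm is deterministic, runs in time $\cO(n)+2^{\tilde\cO(\eps^{-3})}$ with absolute constants, and returns strategies whose exploitability is within $\eps$ of the least possible. In particular, it finds an $\eps$-Nash equilibrium in every Blotto game that has a Nash equilibrium. Each strategy is uniform on a list of $\tilde\cO(1/\eps)$ allocations and is sampled in time $\cO(n)$. The proof rests on a two-way reduction to $\cO(\eps^{-2})$ battlefields and on a sparsification of mixed strategies by discrepancy methods. When no battlefield is worth more than $\eps/2$, an $\eps$-Nash equilibrium always exists and is found in time $\cO(n\log n)$.
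\end{abstract}

\section{Introduction}

The Blotto game goes back to Borel~\cite{Bor21}. Two players each divide a budget among $n$ battlefields, and each battlefield goes to the higher bid. Two features make the game hard to solve:
\begin{enumerate}
\item \emph{Discontinuous payoffs}: an arbitrarily small change in a bid can decide a battlefield.
\item \emph{Hard budgets}: every allocation that a player draws must be affordable.
\end{enumerate}
When the players disagree on what the battlefields are worth, the game also ceases to be constant-sum, and minimax methods no longer apply. Our aim is an algorithm that handles this general game for all values of its parameters.

\medskip
\noindent{\bf Prior work.} Kovenock and Roberson~\cite{KR21} solved the \emph{Lotto} game, in which budgets hold only in expectation. Perchet, Rigollet and Le Gouic~\cite{PRL22} used the theory of joint mixability~\cite{WW16} to determine when the Lotto marginals can be coupled into Blotto strategies. Under that condition, they sample from an $\eps$-Nash equilibrium in time $\tilde\cO(n^2+(\mathfrak m/\eps)^4)$, where $\mathfrak m$ is the largest ratio between the two players' values for a battlefield. Two questions follow.
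\begin{itemize}
\item \emph{Speed under mixability.} Bichler and Ghosh~\cite{BG26a} settled this one by sampling an exact coupling in linear time.
\item \emph{Games without mixability.} For symmetric (that is, common) values, \cite{BG26a} gives a fully polynomial-time approximation scheme. For asymmetric values we know of no algorithm of arbitrary accuracy. The strategies of Vu, Loiseau and Silva~\cite{VLS19} have an error that vanishes only as $n\to\infty$, and they require values of comparable size.
\end{itemize}
In the discrete game with asymmetric values, Bichler and Ghosh~\cite{BG26b} prove PPAD-hardness at inverse-polynomial accuracy. They also give a scheme running in time $(N+1/\eps)^{\cO(\eps^{-2})}$, where $N$ is the input length with budgets written in unary. That scheme does not solve the continuous game, because an equilibrium on an arbitrarily fine grid can be exploited by a constant amount off the grid~\cite{BG26a}. Table~\ref{tab:sota} summarizes these results.

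\begin{table}[ht]
\centering
\begin{tabular}{lcccl}
\toprule
 & Continuous & Asymm.\ values & No mixability needed & Time\\
\midrule
\cite{PRL22} & yes & yes & no & $\tilde\cO(n^2+(\mathfrak m/\eps)^4)$\\
\cite{BG26a} & yes & yes & no & $\cO(n\log n)$, exact\\
\cite{BG26a} & yes & no & yes & $\tilde\cO(n+\eps^{-7})$\\
\cite{BG26b} & no & yes & yes & $(N+1/\eps)^{\cO(\eps^{-2})}$\\
\midrule
This paper & yes & yes & yes & $\cO(n)+2^{\tilde\cO(\eps^{-3})}$\\
\bottomrule
\end{tabular}
\caption{Algorithms for the two-player Blotto game.}
\label{tab:sota}
\end{table}

\noindent{\bf Our contributions.} The \emph{exploitability} of a pair of strategies is the most that either player can gain by deviating. Theorem~\ref{th:main} minimizes it to within $\eps$, in every Blotto game, in time $\cO(n)+2^{\tilde\cO(\eps^{-3})}$. Compared with the asymmetric-value theorem of~\cite{PRL22}, this removes the mixability hypothesis and the dependence on $\mathfrak m$, and it is linear in $n$.

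We state the result in terms of exploitability because existence of equilibria cannot be taken for granted. It is attributed in~\cite{PRL22} to a general theorem on discontinuous games, but the hypotheses of that theorem can fail~\cite{BG26a}. Our algorithm does not rely on existence: it either returns an $\eps$-Nash equilibrium or certifies that there is no $(\eps/21)$-Nash equilibrium. It can also approximate the equilibrium of highest welfare. If deviations must leave a fraction $\sigma>0$ of the budget unspent, however small, it always succeeds, in a number of operations independent of $\sigma$.

The result falls short of a fully polynomial scheme for all games in two ways. The dependence on $1/\eps$ is exponential, and we do not prove that $\eps$-Nash equilibria always exist. Both gaps disappear when no battlefield is worth more than $\eps/2$ (Proposition~\ref{pr:lotto}).

Several tools come from earlier work. Comparing strategies through their marginal distribution functions, rounding bids to quantiles, and describing deviations by thresholds are all used in~\cite{BG26a}, which also reduces the number of battlefields when values are symmetric. Treating light battlefields by a Lagrangian relaxation is done in~\cite{BG26b}. Guessing the order of finitely many bids and then solving a linear program follows~\cite{BBD19}.

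Two ingredients are new. The first is a reduction for asymmetric values that works in \emph{both} directions, so that every pair of strategies has a counterpart in a game with $\cO(\eps^{-2})$ battlefields (Lemma~\ref{lem:kernel}). The second replaces any mixed strategy by $\tilde\cO(1/\eps)$ allocations (Lemma~\ref{lem:sparse}), where independent sampling~\cite{LMM03,BG26b} uses order $\eps^{-2}$.

Section~\ref{sec:game} defines the game and shows how far Lotto solutions go. Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:errors} bounds its error and running time. Longer proofs are in the appendix.

\medskip
\noindent{\sc Notation.} We write $[n]=\{1,\dots,n\}$, and $\tilde\cO$ hides logarithmic factors. Running times count arithmetic operations, comparisons and integer parts of real numbers.

\section{Solutions for Blotto and Lotto games}\label{sec:game}

\subsection{The Blotto game}

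Let $P\in\{A,B\}$ be a player and $\bar P$ her opponent. The budgets are $T_A\ge T_B>0$. Player $P$ has a value $v_{P,i}>0$ for battlefield $i\in[n]$, with $\sum_iv_{P,i}=1$. An \emph{allocation} of $P$ is a vector in $\R_+^n$ whose sum is at most $T_P$. Bidding $s$ against $t$ earns her the share
\[
H_P(s,t)=\1\{s>t\}+\theta_P\1\{s=t\}
\]
of the battlefield. The tie shares $\theta_A,\theta_B\ge0$ are any two numbers with sum one.

A \emph{profile} $X=(X_A,X_B)$ is a pair of independent random allocations. A bid $z$ of player $P$ on battlefield $i$ earns
\[
\varphi_{P,i}(z)=v_{P,i}\,\E H_P(z,X_{\bar P,i}).
\]
Fix $\sigma\in[0,1)$. The utility and the best-response value of $P$ are
\[
\cU_P(X)=\sum_i\E\varphi_{P,i}(X_{P,i}),\qquad
\cB_P(X)=\sup\Big\{\sum_i\varphi_{P,i}(z_i):z\in\R_+^n,\ \sum_iz_i\le(1-\sigma)T_P\Big\}.
\]
Both depend only on the marginals of $X$, and both make sense even if $X$ violates the budgets. Define
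\[
\cE_\sigma(X)=\max_P\big(\cB_P(X)-\cU_P(X)\big),\qquad \cE^*_\sigma=\inf_{\text{profiles }X}\cE_\sigma(X).
\]
The main case is $\sigma=0$. Then $\cE_0$ is the exploitability, and $X$ is an $\eps$-Nash equilibrium exactly when $\cE_0(X)\le\eps$. The case $\sigma>0$ is a weaker notion, for which solutions always exist.

\begin{lemma}\label{lem:slack}
If $\sigma>0$, then $\cE^*_\sigma\le0$.
\end{lemma}
\begin{proof}
Let $h=\sigma T_B/n$, and let $X$ be a Nash equilibrium of the finite game in which all bids are multiples of $h$. Take a deviation of total at most $(1-\sigma)T_P$ and round each bid up to a multiple of $h$. The result is an allocation of the finite game and earns at least as much. So the deviation earns at most $\cU_P(X)$.
\end{proof}

\subsection{From Lotto to Blotto}

We recall two known facts. First, there are prices $\lambda_A,\lambda_B>0$ such that
\begin{equation}\label{eq:lotto}
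\ell_i=\min_P\frac{v_{P,i}}{\lambda_P},\qquad p_{P,i}=\frac{\lambda_{\bar P}\,\ell_i}{v_{\bar P,i}}
\qquad\text{satisfy}\qquad \sum_ip_{P,i}\ell_i=2T_P\quad(P=A,B).
\end{equation}
They can be found in $\cO(n\log n)$ operations, counting the solution of a cubic equation as one operation; see~\cite{KR21} and~\cite[Section~2.2]{PRL22}. The Lotto marginals of $P$ are $(1-p_{P,i})\delta_0+p_{P,i}\,{\sf Unif}[0,\ell_i]$.

Second, if $\max_i\ell_i\le T_P$, these marginals have a coupling with constant sum $T_P$~\cite{WW16,PRL22}, and such a coupling can be sampled in $\cO(n)$ operations~\cite{BG26a}.

When this condition fails, the Lotto solution still gives an error of at most twice the value of one battlefield.

\begin{proposition}\label{pr:lotto}
For all budgets and values, $\cO(n\log n)$ operations suffice to compute a profile $X$ with $\cE_0(X)\le2\max_{P,i}v_{P,i}$. Each sample from it costs $\cO(n)$ operations.
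\end{proposition}
The proof is in Section~\ref{app:lotto}. To go below this error we must give up the Lotto marginals.

\section{An algorithm to compute solutions}\label{sec:algo}

Bids cannot simply be placed on a grid, since small differences between bids matter. Instead, we reduce the number of battlefields and the number of allocations, and we leave the bids as real unknowns. Once their order is known, the constraints on them are linear.

Let $\cG$ be the given game. Fix $\eps\in(0,1)$ and set
\[
R=\lceil100/\eps\rceil,\qquad\delta=1/R.
\]
The \emph{weight} of battlefield $i$ is $w_i=v_{A,i}+v_{B,i}$, so the weights sum to $2$. Every auxiliary game below has the budgets and tie shares of $\cG$, nonnegative values, and positive weights that sum to $2$.

\begin{definition}
Let $X,X'$ be profiles, possibly of different games. We say that $X'$ \emph{$\eta$-simulates} $X$ if, for both players,
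\[
|\cU_P(X')-\cU_P(X)|\le\eta\qquad\text{and}\qquad\cB_P(X')\le\cB_P(X)+\eta.
\]
\end{definition}
Errors add along a chain of simulations. For two strategies of a player in the same game, let
\[
d(X_P,X_P')=\sum_iw_i\sup_t\big|\p(X_{P,i}\le t)-\p(X'_{P,i}\le t)\big|.
\]

\begin{lemma}\label{lem:cdf}
If $d(X_P,X'_P)\le\eta$ for both players, then $X'$ $2\eta$-simulates $X$. This holds whether or not $X$ and $X'$ satisfy the budgets.
\end{lemma}
\begin{proof}
We have $\E H_P(z,Z)=\theta_P\p(Z\le z)+(1-\theta_P)\p(Z<z)$ and $v_{P,i}\le w_i$. So replacing the opponent's strategy changes the payoff of any vector of bids by at most $\eta$. Since $H_P(s,t)=1-H_{\bar P}(t,s)$, replacing one's own strategy also changes one's utility by at most $\eta$.
\end{proof}

\subsection{Reductions}

\subsubsection{Step 1: reduction to few battlefields}

First round the values. Let $\rho_i=\lfloor Rv_{A,i}/w_i\rfloor/R$, and let $\tilde\cG$ be the game with values
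\[
\tilde v_{A,i}=\rho_iw_i,\qquad\tilde v_{B,i}=(1-\rho_i)w_i.
\]
Call $i$ \emph{light} if $w_i\le\delta^2$, and \emph{heavy} otherwise. For each of the $R+1$ possible ratios $\rho$, pack the light battlefields with $\rho_i=\rho$ into \emph{bundles}, closing a bundle as soon as its weight exceeds $\delta^2$. Every bundle then has weight at most $2\delta^2$, and at most $R+1$ bundles have weight at most $\delta^2$.

The \emph{reduced game} $\cK$ keeps the heavy battlefields of $\tilde\cG$. It has one further battlefield for each bundle $I$, with values $v_{P,I}=\sum_{i\in I}\tilde v_{P,i}$ and weight $w_I=\sum_{i\in I}w_i$. Its number of battlefields is
\[
k\le\min\{n,\ 2R^2+R+1\}\le\min\{n,4R^2\}.
\]
For $i\in I$ put $s_i=w_i/w_I$, so that $\tilde v_{P,i}=s_iv_{P,I}$. The \emph{lift} of a profile $Y$ of $\cK$ is the profile of $\cG$ that keeps the heavy bids and bids $s_iY_{P,I}$ on each $i\in I$. It spends the same amounts as $Y$.

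\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item If $Y$ is a finitely supported profile of $\cK$ with lift $X$, then for both players
\[
|\cU_P(X)-\cU_P(Y)|\le2\delta\qquad\text{and}\qquad\cB_P(X)\le\cB_P(Y)+4\delta.
\]
\item Every profile of $\cG$ is $40\delta$-simulated by a finitely supported profile of $\cK$.
\end{enumerate}
\end{lemma}
The second part is the harder one, because a profile of $\cG$ may behave differently on each member of a bundle. We let each bundle imitate one well-chosen member. This works because only $\cO(R)$ linear statistics of the light battlefields need to be preserved. The proof is in Section~\ref{app:kernel}.

\subsubsection{Step 2: reduction to few allocations}

\begin{lemma}\label{lem:sparse}
Let $X$ be a finitely supported random vector in $\R_+^k$ with $\sum_iX_i\le T$, and let $K=2^h$ with $h\ge1$. There are vectors $x_1,\dots,x_K\in\R_+^k$, each with sum at most $T$, such that for all $i$ and $t$,
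\[
\Big|\frac{\#\{j:x_{j,i}\le t\}}{K}-\p(X_i\le t)\Big|\le\frac{4(2\lceil\log_2k\rceil+1)(h+1)^2}{K}.
\]
\end{lemma}
The vectors $x_j$ need not lie in the support of $X$. We build them along a binary tree of partial sums, so that only three distributions have to be matched at a time. The proof is in Section~\ref{app:sparse}.

From now on, $K\ge2$ is the least power of two for which this bound is at most $\delta$. Since $k\le4R^2$, we have $K=\cO(R\log^3R)$. A \emph{$K$-profile} is a profile in which each player draws uniformly from a list of $K$ allocations, repetitions allowed.

\subsection{Search by linear programming}

A $K$-profile of $\cK$ is given by $2Kk$ bids $y_{P,j,i}$. Its \emph{pattern} $\pi$ records, on each battlefield, the order of the $2K$ bids and the number $0$, including all equalities. There are at most $(2K+1)^{(2K+1)k}$ patterns. The pattern determines the utilities, which we denote by $u_P(\pi)$.

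Let $\beta=(\beta_A,\beta_B)\in\{0,\delta,2\delta,\dots,2\}^2$. Call $(\pi,\beta)$ \emph{realizable} if some $K$-profile $Y$ of $\cK$ has pattern $\pi$ and satisfies $\cB_P(Y)\le\beta_P$ for both players. Such a $Y$ is a \emph{witness}.

\begin{lemma}\label{lem:lp}
One can decide whether $(\pi,\beta)$ is realizable, and find a witness if it is, in $2^{\cO(Kk\log(Kk))}$ operations.
\end{lemma}
\begin{proof}
A \emph{response} of $P$ chooses, on each battlefield $i$, a threshold $t_i$ among $0,y_{\bar P,1,i},\dots,y_{\bar P,K,i}$, together with a flag ``at'' or ``above''. Its payoff on battlefield $i$ is $\varphi_{P,i}(t_i)$ for the first flag and $v_{P,i}\p(Y_{\bar P,i}\le t_i)$ for the second. The pattern determines these payoffs. Call the response \emph{affordable} if
\[
\sum_it_i\le(1-\sigma)T_P,\quad\text{with strict inequality when some flag is ``above''.}
\]
A deviation $z$ gives an affordable response with the same payoff: take the largest threshold $t_i\le z_i$, flagged ``above'' if $t_i<z_i$. Conversely, an affordable response gives a deviation with the same payoff: add a small enough amount to the thresholds flagged ``above''.

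Hence $\cB_P(Y)\le\beta_P$ if and only if no response with payoff greater than $\beta_P$ is affordable. For each such response this is one linear inequality in the bids, strict or weak. The pattern and the budgets also impose linear conditions.

Introduce a variable $\zeta\in[0,1]$ and replace each strict inequality $a>b$ by $a\ge b+\zeta$. The system is solvable exactly when the resulting linear program is feasible and the maximum of $\zeta$ is positive. This program has $D=2Kk+1$ variables and $M=\cO\big(Kk+(2K+2)^k\big)$ constraints. It is solved deterministically in $D^{\cO(D)}M$ operations by~\cite{CM96}.
\end{proof}

\subsection{From the reduced game to sampling}

Define the \emph{score} of $(\pi,\beta)$ as $\max_P(\beta_P-u_P(\pi))$. Algorithm {\sc Solve} has three steps.
\begin{enumerate}
\item Build the reduced game $\cK$.
\item Test every pair $(\pi,\beta)$. Keep a realizable pair of least score $\hat\cE$, together with a witness $Y$.
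\item Return the lift of $Y$, described by $Y$, the bundles and the shares $s_i$.
\end{enumerate}
A realizable pair exists, since all bids can be zero with $\beta=(2,2)$. To sample, player $P$ draws $j\in[K]$ uniformly. She bids $y_{P,j,i}$ on each heavy battlefield $i$, and $s_iy_{P,j,I}$ on each member $i$ of a bundle $I$.

\section{Approximation errors and computational complexity}\label{sec:errors}

\subsection{Control of the errors}

\begin{proposition}\label{pr:errors}
\begin{enumerate}
\item For every profile $X$ of $\cG$ there is a realizable pair $(\pi,\beta)$ such that, for both players,
\[
|u_P(\pi)-\cU_P(X)|\le44\delta\qquad\text{and}\qquad\beta_P\le\cB_P(X)+45\delta.
\]
Its score is at most $\cE_\sigma(X)+89\delta$.
\item If $X$ is the lift of a witness for $(\pi,\beta)$, then $|\cU_P(X)-u_P(\pi)|\le2\delta$, and $\cE_\sigma(X)$ exceeds the score of $(\pi,\beta)$ by at most $6\delta$.
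\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kernel}, a finitely supported profile of $\cK$ $40\delta$-simulates $X$. Lemma~\ref{lem:sparse} moves each of its two strategies by at most $2\delta$ in the distance $d$ and produces a $K$-profile $Y$. By Lemma~\ref{lem:cdf}, $Y$ $44\delta$-simulates $X$. Take the pattern of $Y$, and round each $\cB_P(Y)\in[0,2]$ up to a multiple of $\delta$. This proves the first part. The second part follows from the first part of Lemma~\ref{lem:kernel}.
\end{proof}

\subsection{Computational complexity}

\begin{theorem}\label{th:main}
Consider any two-player Blotto game on $n$ battlefields, with arbitrary budgets, values and tie shares. Let $\eps\in(0,1)$, $\sigma\in[0,1)$ and $n_*=\min\{n,\eps^{-2}\}$. Algorithm {\sc Solve} returns a profile $X$ with
\[
\cE_\sigma(X)\le\cE_\sigma^*+\eps
\]
in
\[
\cO(n)+2^{\cO\left(n_*\,\eps^{-1}\log^4(2/\eps)\right)}
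\]
operations. Each strategy is uniform on a list of $\cO(\eps^{-1}\log^3(2/\eps))$ allocations, and each sample costs $\cO(n)$ operations after the draw of an index. All implicit constants are absolute.
\end{theorem}
\begin{proof}
Proposition~\ref{pr:errors} gives
\begin{equation}\label{eq:sandwich}
\hat\cE-89\delta\le\cE^*_\sigma\le\cE_\sigma(X)\le\hat\cE+6\delta.
\end{equation}
Thus $\cE_\sigma(X)\le\cE_\sigma^*+95\delta\le\cE^*_\sigma+\eps$.

Building $\cK$ takes one pass over the battlefields and $\cO(n+R)$ operations. There are at most $(2R+1)^2(2K+1)^{(2K+1)k}$ pairs to test. By Lemma~\ref{lem:lp}, the search costs $2^{\cO(Kk\log(Kk))}$ operations in all. Finally, $k=\cO(n_*)$, $K=\cO(R\log^3R)$ and $\log(Kk)=\cO(\log R)$.
\end{proof}

For rational data, the linear programs can be solved by any polynomial-time method. The bit complexity is then the exponential term above times a polynomial in the input length.

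\begin{corollary}\label{cor:main}
Within the time bound of Theorem~\ref{th:main}, one can do each of the following in any two-player Blotto game.
\begin{enumerate}
\item Return an $\eps$-Nash equilibrium, or correctly report that there is no $(\eps/21)$-Nash equilibrium.
\item If the game has a Nash equilibrium, return an $\eps$-Nash equilibrium whose welfare $\cU_A+\cU_B$ is at least that of every Nash equilibrium, minus $\eps$.
\item For any $\sigma\in(0,1)$, return a profile in which no deviation that leaves a fraction $\sigma$ of the budget unspent gains more than $\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim take $\sigma=0$. If $\hat\cE\le94\delta$, then~\eqref{eq:sandwich} gives $\cE_0(X)\le100\delta\le\eps$. Otherwise it gives $\cE_0^*>5\delta\ge5\eps/101>\eps/21$.

For the second claim, again with $\sigma=0$, maximize $u_A(\pi)+u_B(\pi)$ over the realizable pairs of score at most $89\delta$, and lift a witness. By Proposition~\ref{pr:errors}, the result has exploitability at most $95\delta$. Its welfare is at least that of any Nash equilibrium minus $92\delta$.

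The third claim is Theorem~\ref{th:main} combined with Lemma~\ref{lem:slack}.
\end{proof}

Two questions remain open. Is $\cE^*_0=0$ in every two-player Blotto game? Can the dependence on $1/\eps$ be made polynomial, or does the hardness of the discrete game~\cite{BG26b} extend to continuous bids?

\appendix
\section{Omitted proofs}

\subsection{Proof of Proposition~\ref{pr:lotto}}\label{app:lotto}

Let $\ell=\max_i\ell_i$ and $\bar v=\max_{P,i}v_{P,i}$. By~\eqref{eq:lotto}, $\lambda_P\ell\le\bar v$ for both players. Let $N_A=\{i:p_{A,i}=1\}$ and $N_B=[n]\setminus N_A$. For either player $P$ and $i\in N_P$, we have $p_{P,i}=1$, that is, $v_{\bar P,i}=\lambda_{\bar P}\ell_i$. Therefore
\begin{equation}\label{eq:concede}
\sum_{i\in N_P}v_{\bar P,i}\le2\lambda_{\bar P}T_P.
\end{equation}
If $\bar P$ uses her Lotto marginals, then
\begin{equation}\label{eq:linear}
\varphi_{P,i}(z)\le v_{P,i}(1-p_{\bar P,i})+\lambda_Pz\qquad(z\ge0).
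\end{equation}
Equality holds for $0<z\le\ell_i$, and also for $z=0$ when $p_{\bar P,i}=1$.

\emph{Case $\ell\le T_B$.} Both players use constant-sum couplings of their Lotto marginals. At most one of them has an atom at zero on any battlefield, so each attains equality in~\eqref{eq:linear} almost surely. Each also spends her whole budget. This is a Nash equilibrium, as in~\cite{PRL22}.

\emph{Case $T_B<\ell\le T_A$.} Player $A$ uses a constant-sum coupling. Player $B$ divides his budget equally over $N_B$ and bids zero elsewhere. Then $A$ wins all of $N_A$ almost surely, so by~\eqref{eq:concede} she can gain at most $2\lambda_AT_B\le2\bar v$. Player $B$ earns at least $\sum_{i\in N_B}v_{B,i}(1-p_{A,i})$, so by~\eqref{eq:linear} he can gain at most $\lambda_BT_B\le\bar v$.

\emph{Case $\ell>T_A$.} Each player $P$ divides her budget equally over $N_P$ and bids zero elsewhere. She wins all of $N_P$, so by~\eqref{eq:concede} she can gain at most $2\lambda_PT_{\bar P}\le2\bar v$. \qed

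\subsection{Two rounding lemmas}

The first lemma is a form of the Shapley--Folkman lemma.

\begin{lemma}\label{lem:vertex}
Let $q=(q_1,\dots,q_r)$ be a tuple of probability vectors on finite sets, and let $L$ be a linear map from such tuples to $\R^m$. Then $q$ is a convex combination of tuples $q'$ on the same sets such that $L(q')=L(q)$ and at most $m$ components of $q'$ are not point masses.
\end{lemma}
\begin{proof}
The tuples $q'$ with $L(q')=L(q)$ form a polytope, so it suffices to check its vertices. Suppose $m+1$ components of $q'$ each have two positive entries. Moving mass between these entries gives $m+1$ independent directions, and some nonzero combination of them lies in the kernel of $L$. We can move both ways along that combination, so $q'$ is not a vertex.
\end{proof}

Now fix a player $P$, a finitely supported strategy of her opponent, and a set $J$ of battlefields. Define
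\[
V_P(s)=\sup\Big\{\sum_{i\in J}\varphi_{P,i}(z_i):z\ge0,\ \sum_{i\in J}z_i\le s\Big\},\qquad
D_P(\lambda)=\sum_{i\in J}\sup_{z\ge0}\big(\varphi_{P,i}(z)-\lambda z\big).
\]

\begin{lemma}\label{lem:dual}
Suppose every battlefield in $J$ has weight at most $\omega$. Then for all $s>0$,
\[
V_P(s)\le\inf_{\lambda\ge0}\big(\lambda s+D_P(\lambda)\big)\le V_P(s)+\omega.
\]
\end{lemma}
\begin{proof}
Assume $J\neq\emptyset$, and write $\bar V(s)$ for the infimum. The first inequality is weak duality.

For the second, fix $0<\eta<s/|J|$. Let $Z_i$ consist of $0$ and the numbers $t+\eta$, where $t$ is $0$ or a possible opposing bid on $i$. For each $z\ge0$, some $z'\in Z_i$ satisfies $z'\le z+\eta$ and $\varphi_{P,i}(z')\ge\varphi_{P,i}(z)$.

Maximize the expected payoff over distributions on the sets $Z_i$, subject to an expected total bid of at most $s$. By linear programming duality, the optimum equals
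\[
\min_{\lambda\ge0}\Big(\lambda s+\sum_{i\in J}\max_{z\in Z_i}\big(\varphi_{P,i}(z)-\lambda z\big)\Big)\ \ge\ \bar V(s-|J|\eta).
\]
Apply Lemma~\ref{lem:vertex} with $L$ equal to the expected total bid. Some optimal solution then randomizes on at most one battlefield. Bidding zero there gives a deterministic vector of total at most $s$ and loses at most $\omega$. Hence $V_P(s)\ge\bar V(s-|J|\eta)-\omega$. The function $\bar V$ is concave and finite, hence continuous on $(0,\infty)$. Let $\eta\to0$.
\end{proof}

Below, $J$ is the set of light battlefields in $\tilde\cG$, or the set of bundles in $\cK$. Consider two pairs of finitely supported strategies $X,X'$ with the same marginals on the heavy battlefields, and mark the functions of $X'$ with a prime. Suppose that the battlefields of $J$ in the game of $X$ have weight at most $\omega$. Then
\begin{equation}\label{eq:compare}
V'_P(0)\le V_P(0)+\eta\ \text{ and }\ D'_P\le D_P+\eta\ \text{ on }[0,\infty)
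\quad\Longrightarrow\quad\cB_P(X')\le\cB_P(X)+\eta+\omega.
\end{equation}
Indeed, Lemma~\ref{lem:dual} gives $V_P'(s)\le V_P(s)+\eta+\omega$ for every $s\ge0$. So any deviation against $X'$ can be matched, up to that error, by one with the same heavy bids against $X$.

\subsection{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

We have $\sum_i|v_{P,i}-\tilde v_{P,i}|\le2\delta$. So passing between $\cG$ and $\tilde\cG$ changes every payoff by at most $2\delta$.

\medskip
\noindent{\bf Part 1.} Regard the lift $X$ as a profile of $\tilde\cG$. It has the same utilities as $Y$. For $i\in I$ we have $\varphi_{P,i}(z)=s_i\varphi_{P,I}(z/s_i)$, so
\[
\sup_z\big(\varphi_{P,i}(z)-\lambda z\big)=s_i\sup_z\big(\varphi_{P,I}(z)-\lambda z\big).
\]
Since $\sum_{i\in I}s_i=1$, the profiles $X$ and $Y$ have the same $D_P$ and the same $V_P(0)$. By~\eqref{eq:compare}, $\cB_P(X)\le\cB_P(Y)+2\delta^2$ in $\tilde\cG$. Returning to $\cG$ proves the claim.

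\medskip
\noindent{\bf Part 2.} Start from a profile of $\cG$ and regard it as a profile of $\tilde\cG$, at a cost of $2\delta$. We modify it in three stages.

\medskip
\noindent\emph{Finite support.} For a marginal with distribution function $F$, let $t_j=\min\{t\ge0:F(t)\ge j\delta\}$ for $0\le j\le R$. Round the bid down to the largest $t_j$ that does not exceed it. For $t_j\le t<t_{j+1}$, the old and new distribution functions at $t$ both lie in $[j\delta,(j+1)\delta]$. For $t\ge t_R$ both equal one. Doing this to every marginal preserves the budgets and moves each strategy by at most $2\delta$ in $d$. By Lemma~\ref{lem:cdf}, the cost is $4\delta$. Call the resulting profile $X$.

\medskip
\noindent\emph{Choice of representatives.} Let $S_P$ be the total bid of $P$ on the light battlefields. Sort her allocations by $S_P$ and cut her distribution into $R$ consecutive classes of probability $\delta$, splitting atoms if needed. Let $C_P\in[R]$ be the class, and let $m_{P,r}=\E[S_P\mid C_P=r]$. Then
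\begin{equation}\label{eq:shift}
S_P\ge m_{P,r}\quad\text{whenever }C_P=r+1.
\end{equation}

The function $D_P$ of $X$ is continuous and nonincreasing, with values in $[0,2]$. For $0\le j\le2R$, let $\lambda_{P,j}$ be the least $\lambda\ge0$ with $D_P(\lambda)\le j\delta$, if there is one.

Say that a bundle $I$ \emph{imitates} its member $i$ if each player $P$ bids $X_{P,i}/s_i$ on $I$. The payoff function on $I$ is then $z\mapsto\varphi_{P,i}(s_iz)/s_i$. Let $c(i)$ be the vector that lists, for both players, the numbers
\begin{gather*}
\frac{\E[X_{P,i}\mid C_P=r]}{s_i}\quad(r\in[R]),\qquad
\frac{\E\varphi_{P,i}(X_{P,i})}{s_i},\qquad
\frac{\varphi_{P,i}(0)}{s_i},\\
\frac1{s_i}\sup_{z\ge0}\big(\varphi_{P,i}(z)-\lambda_{P,j}z\big)\quad(\text{all }j\text{ for which }\lambda_{P,j}\text{ exists}).
\end{gather*}
These are the contributions of $I$, when it imitates $i$, to the spending of each class, to the utility, to $V_P(0)$ and to $D_P(\lambda_{P,j})$. All are nonnegative, and those of the last three kinds are at most $w_I$. The vector $c(i)$ has at most $6R+6\le12R$ entries.

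For probability vectors $q_I$ on the bundles $I$, put $L(q)=\sum_I\sum_{i\in I}q_I(i)\,c(i)$. With $q_I(i)=s_i$, the vector $L(q)$ lists exactly the corresponding totals of $X$ over the light battlefields. Lemma~\ref{lem:vertex} gives a tuple $q'$ with $L(q')=L(q)$ in which all but at most $12R$ components are point masses.

Define a pair of random vectors $Y$ in $\cK$ as follows. Heavy bids are those of $X$. If $q'_I$ is a point mass at $i$, then $I$ imitates $i$. On the remaining bundles, whose total weight is at most $12R\cdot2\delta^2=24\delta$, both players bid zero. Zero bids can only reduce spending, so
\begin{equation}\label{eq:mean}
\E\Big[\sum_IY_{P,I}\ \Big|\ C_P=r\Big]\le m_{P,r}.
\end{equation}
Each of the other totals changes by at most $24\delta$. Marking the functions of $Y$ with a prime, we get
\[
|\cU_P(Y)-\cU_P(X)|\le24\delta,\qquad V_P'(0)\le V_P(0)+24\delta,\qquad D'_P(\lambda_{P,j})\le D_P(\lambda_{P,j})+24\delta.
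\]
Given any $\lambda\ge0$, let $j=\lceil D_P(\lambda)/\delta\rceil$. Then $\lambda_{P,j}$ exists and is at most $\lambda$. Since $D'_P$ is nonincreasing,
\[
D_P'(\lambda)\le D'_P(\lambda_{P,j})\le j\delta+24\delta\le D_P(\lambda)+25\delta.
\]
By~\eqref{eq:compare} with $\omega=\delta^2$, the pair $Y$ $26\delta$-simulates $X$. However, $Y$ may violate the budgets.

\medskip
\noindent\emph{Restoring the budgets.} Fix $P$ and $r\in[R-1]$, and let $\nu^{(r)}_I$ be the law of $Y_{P,I}$ given $C_P=r$. Apply Lemma~\ref{lem:vertex} to $(\nu_I^{(r)})_I$, with $L$ equal to the expected total bid. This writes it as a mixture of tuples that each randomize on at most one bundle. Draw a tuple from the mixture, bid zero on its randomized bundle if there is one, and follow its point masses elsewhere. Call the resulting random vector $Z^{(r)}$.

By~\eqref{eq:mean}, the total of $Z^{(r)}$ is at most $m_{P,r}$ almost surely. Each draw alters at most one bundle, of weight at most $2\delta^2$. Hence, writing $\mathrm{TV}$ for total variation distance,
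\[
\sum_Iw_I\,\mathrm{TV}\big(\mathrm{law}(Z_I^{(r)}),\nu_I^{(r)}\big)\le2\delta^2.
\]
Put $Z^{(0)}=0$.

The final strategy of $P$ draws $(X_P,C_P)$, keeps the heavy bids, and bids a fresh draw of $Z^{(C_P-1)}$ on the bundles. By~\eqref{eq:shift}, it satisfies the budget. Its marginal on $I$ is $\delta\sum_{r=0}^{R-1}\mathrm{law}(Z_I^{(r)})$, while that of $Y_P$ is $\delta\sum_{r=1}^R\nu_I^{(r)}$. So its distance $d$ from $Y_P$ is at most $2\delta+2\delta^2\le4\delta$. By Lemma~\ref{lem:cdf}, this stage costs $8\delta$.

The final profile is finitely supported, and the total cost is $(2+4+26+8)\delta=40\delta$. \qed

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

We use the Beck--Fiala theorem~\cite{BF81} in the following form. Suppose each point of a finite set $\Omega$ lies in at most $\Delta$ members of a family of subsets, and let $a\in[0,1]^\Omega$. Then some $\Omega'\subseteq\Omega$ satisfies $\big||\Omega'\cap Q|-\sum_{\omega\in Q}a_\omega\big|\le\Delta$ for every member $Q$ of the family. Put $e=4(h+1)^2$.

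\medskip
\noindent\emph{Three distributions.} Let $(Y,Z)$ be a finitely supported pair of real random variables. We claim that there are points $(y_j,z_j)$, $j\in[K]$, in its support such that for each $W\in\{Y,Z,Y+Z\}$ and all $t$,
\begin{equation}\label{eq:three}
\big|\#\{j:W\le t\text{ at }(y_j,z_j)\}-K\,\p(W\le t)\big|\le e.
\end{equation}
This is the usual dyadic argument for the discrepancy of permutations. For each $W$, order the points of the probability space by $W$ and cut them into $K$ consecutive cells of probability $1/K$, splitting points when necessary. The resulting space $\Omega$ is finite, and $a_\omega=K\p(\omega)\le1$ for each of its points. A \emph{block} is the union of the cells in a dyadic interval of $[K]$, in one of the three orders. Each point lies in at most $\Delta=3(h+1)$ blocks. Let $\Omega'$ be given by the Beck--Fiala theorem.

An initial run of cells is a disjoint union of at most $h$ blocks. The event $\{W\le t\}$ lies between two initial runs that differ by one cell. So $\Omega'$ counts this event with error at most $h\Delta+1$. Also, $|\Omega'|$ is within $\Delta$ of $K$. Adding or deleting at most $\Delta$ points gives a list of exactly $K$ points, with error at most $(h+1)\Delta+1\le e$. This proves~\eqref{eq:three}.

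\medskip
\noindent\emph{Induction along a tree.} We prove the following by induction on $g\ge0$. Let $X$ be a finitely supported nonnegative random vector with at most $2^g$ coordinates and total $S$. Then there are $K$ nonnegative vectors $x_j$, with totals $\tau_j$, such that
\begin{enumerate}
\item[(a)] every $\tau_j$ is at most the largest value of $S$;
\item[(b)] $\#\{j:\tau_j\le t\}\ge K\,\p(S\le t)-e$ for all $t$;
\item[(c)] $|\#\{j:x_{j,i}\le t\}-K\,\p(X_i\le t)|\le(2g+1)e$ for all $i$ and $t$.
\end{enumerate}
For a single coordinate, use~\eqref{eq:three} with $Z=0$. If $g\ge1$ and $K\le2e$, zero vectors suffice.

Otherwise, split the coordinates into two nonempty groups of size at most $2^{g-1}$, with totals $Y$ and $Z$. Choose points $(y_j,z_j)$ as in~\eqref{eq:three}, indexed so that $y_1\le\dots\le y_K$. The induction hypothesis gives $K$ vectors for the first group. Index them so that their totals satisfy $\tau'_1\le\dots\le\tau'_K$. By (b) and~\eqref{eq:three},
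\[
\#\{l:\tau'_l\le y_j\}\ge K\,\p(Y\le y_j)-e\ge j-2e.
\]
Hence $\tau'_{j-2e}\le y_j$ whenever $j>2e$. On the first group, let $x_j$ be the vector of rank $j-2e$ if $j>2e$, and zero otherwise. Fill in the second group in the same way, using the order of the $z_j$.

Now $\tau_j\le y_j+z_j$ for every $j$. This gives (a), because $(y_j,z_j)$ lies in the support of $(Y,Z)$. It gives (b) by~\eqref{eq:three} applied to $Y+Z$. In each group we have replaced $2e$ vectors by zero and permuted the rest, so the error in (c) grows by at most $2e$. This completes the induction, and $g=\lceil\log_2k\rceil$ gives the lemma. \qed

\end{document}
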